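# Michael's problem by polynomial shears

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Acuaviva's theorem that every character on a commutative Arens–Michael algebra is bounded on bounded sets. The original proof depends on Kusakabe's theorem on Oka complements and on Forstnerič's stratified Oka principle. We replace both by a finite composition of polynomial shears of $\mathbb C^2$, followed by the substitution of one monomial. The proof needs only basic Gelfand theory and calculus with polynomials.

## 1. Introduction

All algebras are complex. An *Arens–Michael algebra* is a complete Hausdorff topological algebra whose topology is defined by submultiplicative seminorms. A *character* is a nonzero multiplicative linear functional. The following statements answer two questions posed by Michael in 1952 [10].

**Theorem** (Acuaviva [1]). *Every character on a commutative Arens–Michael algebra, unital or not, is bounded on bounded sets.*

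**Corollary** (Acuaviva [1]). *Suppose also that the topology is defined by an increasing sequence $(p_n)$ of submultiplicative seminorms. Then every character $\chi$ satisfies $|\chi|\le p_n$ for some $n$. In particular, $\chi$ is continuous.*

### Previous work

Arens [4] proved continuity for finitely generated Fréchet algebras. Clayton [5] reduced the general problem to a test algebra, and Dixon and Esterle [6] connected it with entire maps of several variables.

Acuaviva [1] solved the problem in September 2026, crediting the argument to an AI model. He constructs a pair of entire functions on $\ell^\infty$ whose norm tends to infinity along a decreasing sequence of affine subspaces, and then applies Arens's joint-spectrum theorem. The construction quotes two deep results:

- Kusakabe's theorem [9] that the complement of a closed ball in $\mathbb C^2$ is an Oka manifold;
- Forstnerič's Oka principle for sections of stratified fibre bundles [7].

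Forstnerič and Wold [8] gave a shorter proof of Kusakabe's theorem. It still uses the parametric Andersén–Lempert theorem, Fatou–Bieberbach domains and, through Kusakabe's ellipticity criterion, the gluing of sprays.

The written proof in [1] is the simplest valid proof of the Theorem that I know of; I have not examined its companion Lean formalisation. Earlier proposed solutions are discussed in [1]. The later preprint [11] asserts, in its Lemma 2.3, an isomorphism between the $\ell^1$ power series algebras in one and in infinitely many variables. Their character spaces are not homeomorphic, so I do not count that argument as a proof.

### What is new

The contribution is an elementary construction of Acuaviva's pair of functions, in Lemmas 2 and 3. The task is to extend a lower bound for a polynomial map $F\colon\mathbb C^n\to\mathbb C^2$ from a polydisc $K$ to a bigger one, while changing $F$ very little on $K$.

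Through each point $F(z)$ we draw a proper polynomial curve $\tau\mapsto\Gamma(z,\tau)$. For $z\in K$, the whole curve obeys the lower bound. To increase the $j$-th radius of $K$, we replace $F(z)$ by
$$\Gamma\bigl(z,(z_j/s)^m\bigr),$$
where $s$ is slightly greater than that radius and $m$ is large. Near $K$, every value of $\tau$ is allowed. Away from $K$, the value $(z_j/s)^m$ is huge, and properness gives the bound.

This uses no Oka theory, gluing, Fatou–Bieberbach domains or Cauchy estimates. Every map is a polynomial until one final limit. We also prove the case of Arens's theorem that we need, so the references serve only to give credit.

The strategy of Section 4 is that of [1]. Lemma 2 is a polynomial variant of [8, Lemma 3.2], proved directly with the shear decomposition of Andersén [2] and Andersén–Lempert [3]. High powers of a coordinate are a familiar device in the push-out constructions that go back to [6].

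### Notation and a standard lemma

We write $v=(x,y)\in\mathbb C^2$ and $\|v\|=\max(|x|,|y|)$. A *polydisc* is a set $\{z\in\mathbb C^n:|z_j|\le r_j\text{ for all }j\}$ with positive radii $r_j$.

For a polynomial or formal power series $f=\sum c_\alpha z^\alpha$ in $z_1,z_2,\dots$, put
$$q_r(f)=\sum_\alpha|c_\alpha|\,r^{|\alpha|}.$$
For a pair of series, take the larger of the two values. Each $q_r$ is submultiplicative, and $q_r$ increases with $r$.

The only input from Gelfand theory is the following.

**Lemma 1.** *Let $p$ be a submultiplicative seminorm on a commutative unital algebra $R$, with $p(1)=1$. Suppose that no character $\eta$ with $|\eta|\le p$ vanishes on all of $a_1,\dots,a_l\in R$. Then $p(1-\sum a_ib_i)\le\frac12$ for some $b_1,\dots,b_l\in R$.*

*Proof.* Let $B$ be the Banach algebra obtained by completing $R/\ker p$. Each maximal ideal of $B$ is the kernel of a character of norm one, so none contains the images of all the $a_i$. Hence $\sum a_i\beta_i=1$ in $B$ for some $\beta_i\in B$. Approximate the $\beta_i$ by elements of $R$. ∎

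## 2. A family of curves

For $z\in\mathbb C^n$, let $\rho(z)$ be the number of initial coordinates that agree with $1,2,3,\dots$:
$$\rho(z)=\max\{k\in\{0,\dots,n\}: z_j=j\text{ for all }1\le j\le k\}.$$
The sets $\{\rho\ge k\}$, for $0\le k\le n$, are affine subspaces. In particular, $\rho$ is upper semicontinuous. Call a map $F\colon\mathbb C^n\to\mathbb C^2$ **large on $K$** if
$$\|F(z)\|>\rho(z)\qquad(z\in K).$$

A *polynomial family of automorphisms* is a family of bijections $\Psi_z\colon\mathbb C^2\to\mathbb C^2$, indexed by $z\in\mathbb C^n$, such that $\Psi_z(v)$ and $\Psi_z^{-1}(v)$ are polynomial in $(z,v)$. Such families are closed under composition.

**Lemma 2.** *Let $F\colon\mathbb C^n\to\mathbb C^2$ be a polynomial map that is large on a polydisc $K$. There are a polynomial family of automorphisms $\Psi_z$ and vectors $c,e\in\mathbb C^2$, with $e\neq0$, such that*
$$\Gamma(z,\tau)=\Psi_z^{-1}(c+\tau e)$$
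*satisfies*
$$\Gamma(z,0)=F(z)\quad(z\in\mathbb C^n),\qquad \|\Gamma(z,\tau)\|>\rho(z)\quad(z\in K,\ \tau\in\mathbb C).$$

*Proof.* We shall move $F(z)$ to a constant $c$ while hardly moving the bidisc $\{\|v\|\le\rho(z)\}$.

By compactness and semicontinuity, there is $\varepsilon>0$ with $\|F\|>\rho+\varepsilon$ on $K$. Thus the compact set
$$X=\{(z,v): z\in K,\ \|v\|\le\rho(z)+\varepsilon\}$$
is disjoint from the graph of $F$.

**Step 1: a polynomial cut-off.** Suppose that a point $(z^0,v^0)$ satisfies $|P(z^0,v^0)|\le\sup_X|P|$ for every polynomial $P$. We claim that it lies in $X$.

Taking the coordinate functions for $P$ gives $z^0\in K$ and $\|v^0\|\le n+\varepsilon$. This proves the claim if $\rho(z^0)=n$. If $k=\rho(z^0)<n$, consider the polynomials
$$(z_{k+1}-k-1)\Bigl(\frac{x}{k+\varepsilon}\Bigr)^m,\qquad (z_{k+1}-k-1)\Bigl(\frac{y}{k+\varepsilon}\Bigr)^m.$$
They are bounded on $X$ uniformly in $m$, because $\rho(z)\le k$ wherever the first factor is nonzero. That factor is nonzero at $z^0$. Letting $m\to\infty$ therefore gives $\|v^0\|\le k+\varepsilon$, which proves the claim.

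The characters of $\mathbb C[z,v]$ are point evaluations. By the claim, Lemma 1 applies to this algebra, the seminorm $\sup_X|\cdot|$ and the two components of $v-F(z)$. It gives a polynomial $Q$ with
$$Q(z,F(z))=1\quad(z\in\mathbb C^n),\qquad |Q|\le\tfrac12\ \text{ on }X. \tag{1}$$

**Step 2: a vector field.** Choose $\xi\in K$ at which $\rho|_K$ is largest, and put
$$c=F(\xi),\qquad \sigma(z,t)=(1-t)z+t\xi,\qquad \gamma(z,t)=F(\sigma(z,t)).$$
So $t\mapsto\gamma(z,t)$ is a path from $F(z)$ to $c$. Write $\gamma=(\gamma_1,\gamma_2)$, and let a dot denote $\partial/\partial t$. For an integer $m\ge1$, define
$$H(z,t,v)=Q(\sigma,v)^m\,\bigl(\dot\gamma_1\,(y-\gamma_2)-\dot\gamma_2\,(x-\gamma_1)\bigr),\qquad W=\Bigl(\frac{\partial H}{\partial y},\,-\frac{\partial H}{\partial x}\Bigr).$$
At $v=\gamma(z,t)$, the first factor of $H$ equals $1$ and the second vanishes. Hence, identically in $(z,t)$,
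$$W(z,t,\gamma(z,t))=\dot\gamma(z,t). \tag{2}$$

Let $(z,v)\in X$ and $0\le t\le1$. Both $z$ and $\xi$ lie in the convex set $K\cap\{\rho\ge\rho(z)\}$, and so does $\sigma(z,t)$. Thus $(\sigma,v)\in X$, and $|Q(\sigma,v)|\le\frac12$ by (1). The product rule gives $\|W\|\le Cm2^{-m}$ at all such points, with $C$ independent of $m$. Fix $m$ so large that
$$\|W(z,t,v)\|\le\varepsilon/2\qquad\bigl((z,v)\in X,\ 0\le t\le1\bigr). \tag{3}$$

**Step 3: shears.** By the Vandermonde determinant, the powers $(x+\lambda y)^d$ with $\lambda=0,\dots,d$ span the homogeneous polynomials of degree $d$ in $x,y$. So there are an integer $D$ and polynomials $h_\lambda$ with
$$H=\sum_{\lambda=0}^{D}h_\lambda(z,t,x+\lambda y),\qquad W=\sum_{\lambda=0}^{D}h_\lambda'(z,t,x+\lambda y)\,(\lambda,-1),$$
where the prime denotes the derivative in the last argument. For a scalar $\delta$, the shear
$$v\longmapsto v+\delta\,h_\lambda'(z,t,x+\lambda y)\,(\lambda,-1)$$
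preserves $x+\lambda y$. It is therefore invertible, and its inverse is obtained by changing the sign of $\delta$.

Let $S=S_{z,t,\delta}$ be the composition of these $D+1$ shears in a fixed order. Follow it by a translation:
$$T_{z,t,\delta}(v)=S(v)-S(\gamma(z,t))+\gamma(z,t+\delta).$$
For fixed $t$ and $\delta$, this is a polynomial family of automorphisms, and
$$T_{z,t,\delta}(\gamma(z,t))=\gamma(z,t+\delta). \tag{4}$$

All these expressions are polynomial in $(z,t,\delta,v)$. Modulo $\delta^2$, we have $S(v)\equiv v+\delta W(z,t,v)$. By (2), it follows that
$$S(\gamma(z,t))\equiv\gamma(z,t)+\delta\dot\gamma(z,t)\equiv\gamma(z,t+\delta)\pmod{\delta^2}.$$
Hence $T_{z,t,\delta}(v)=v+\delta W(z,t,v)+\delta^2R(z,t,\delta,v)$ for a polynomial map $R$. This map is bounded for $(z,v)\in X$ and $t,\delta\in[0,1]$. By (3), we can therefore fix $\delta=1/N$, with $N$ a large integer, so that
$$\|T_{z,t,\delta}(v)-v\|\le\varepsilon/N\qquad\bigl((z,v)\in X,\ 0\le t\le1\bigr). \tag{5}$$

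**Step 4: the curves.** Put
$$\Psi_z=T_{z,(N-1)\delta,\delta}\circ\dots\circ T_{z,\delta,\delta}\circ T_{z,0,\delta}.$$
By (4), $\Psi_z(F(z))=c$ for every $z\in\mathbb C^n$.

Let $z\in K$ and $\|v\|\le\rho(z)$. By induction using (5), the image of $v$ under the first $i\le N$ factors has norm at most $\rho(z)+i\varepsilon/N$. In particular, it stays in the region where (5) applies. Consequently
$$\|\Psi_z(v)\|\le\rho(z)+\varepsilon\le\rho(\xi)+\varepsilon<\|c\|. \tag{6}$$

One coordinate of $c$ has modulus $\|c\|$. Let $e$ be the unit vector of the other coordinate. Then $\|c+\tau e\|\ge\|c\|$ for all $\tau\in\mathbb C$. By (6), $\|\Psi_z^{-1}(c+\tau e)\|>\rho(z)$ for all $z\in K$. ∎

## 3. Enlarging the polydisc

**Lemma 3.** *Let $F\colon\mathbb C^n\to\mathbb C^2$ be a polynomial map that is large on a polydisc $K$. Let $K'$ be obtained from $K$ by increasing the $j$-th radius, whose old value is $r$. Then there are polynomial maps $G\colon\mathbb C^n\to\mathbb C^2$, large on $K'$, with $q_r(G-F)$ arbitrarily small.*

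*Proof.* Take $\Gamma$ from Lemma 2, and consider the set where the required inequality fails:
$$E=\{(z,\tau)\in K'\times\mathbb C:\ \|\Gamma(z,\tau)\|\le\rho(z)\}.$$
It is closed because $\rho$ is upper semicontinuous. It is bounded because $\tau e=\Psi_z(\Gamma(z,\tau))-c$ and $\|\Gamma\|\le n$ on $E$. So $E$ is compact.

No point of $E$ has $z\in K$, so $|z_j|>r$ on $E$. By compactness, there are numbers $s'>s>r$ and $M$ such that
$$|z_j|\ge s'\quad\text{and}\quad|\tau|\le M\qquad\text{on }E.$$
Define
$$G_m(z)=\Gamma\bigl(z,(z_j/s)^m\bigr).$$
Once $(s'/s)^m>M$, no point $(z,(z_j/s)^m)$ lies in $E$. Then $G_m$ is large on $K'$.

Finally, write $\Gamma(z,\tau)=F(z)+\sum_{i=1}^d\Gamma_i(z)\tau^i$. We obtain
$$q_r(G_m-F)\le\sum_{i=1}^d q_r(\Gamma_i)\,(r/s)^{mi},$$
which tends to $0$ as $m\to\infty$. ∎

## 4. Proof of the theorem

Let $\mathcal E$ be the algebra of formal power series $f$ in $z_1,z_2,\dots$ such that $q_r(f)<\infty$ for every positive integer $r$. As an intersection of weighted $\ell^1$ spaces, it is complete for the family of norms $q_r$. Polynomials are dense in it, by truncation.

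Evaluation at a bounded sequence $w\in\ell^\infty$ is a continuous character on $\mathcal E$, since $|f(w)|\le q_r(f)$ for $r\ge\sup_j|w_j|$. Conversely, suppose that a character $\eta$ satisfies $|\eta|\le q_r$. Then the sequence $w_j=\eta(z_j)$ is bounded by $r$, and by density $\eta$ is evaluation at $w$.

We first obtain the pair of functions for which [1, Proposition 3.1] uses Oka theory.

**Proposition 4.** *There is $F=(f,g)\in\mathcal E^2$ such that, for every $k\ge1$, we have $\|F(w)\|\ge k$ whenever $w\in\ell^\infty$ begins with $1,2,\dots,k$.*

*Proof.* Let $\Delta_n=\{\zeta\in\mathbb C:|\zeta|\le n\}$. We construct polynomial maps $F_n\colon\mathbb C^n\to\mathbb C^2$, large on $(\Delta_n)^n$, such that
$$q_n(F_{n+1}-F_n)\le2^{-n}.$$

Start with the constant map $F_1=(2,0)$. Given $F_n$, regard it as a map on $\mathbb C^{n+1}$ that is independent of the last variable. It is large on $(\Delta_n)^{n+1}$, because there $z_{n+1}\ne n+1$ and so $\rho(z)=\rho(z_1,\dots,z_n)$. Use Lemma 3 to increase the $n+1$ radii from $n$ to $n+1$, one at a time, with $q_n$-error at most $2^{-n}/(n+1)$ each time. The result is $F_{n+1}$.

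The sequence $(F_n)$ is Cauchy in every $q_r$, so it has a limit $F\in\mathcal E^2$. If $w\in\ell^\infty$ begins with $1,\dots,k$, then $\|F_n(w)\|>k$ for all $n\ge\sup_j|w_j|$. Let $n\to\infty$. ∎

The next lemma is a special case of Arens's theorem [4].

**Lemma 5.** *If $a_1,\dots,a_l\in\mathcal E$ have no common zero in $\ell^\infty$, then $\sum a_ic_i=1$ for some $c_1,\dots,c_l\in\mathcal E$.*

*Proof.* For each $n\ge1$, Lemma 1 gives $e_n=1-\sum_ia_ib_{n,i}$ with $q_n(e_n)\le\frac12$. Put $u_0=1$ and $u_n=u_{n-1}e_n^{m_n}$, choosing $m_n\ge1$ so large that
$$q_n(u_n)\le2^{-n},\qquad q_n(u_nb_{n+1,i})\le2^{-n}\quad(1\le i\le l).$$
Then $u_{n-1}-u_n=\sum_ia_ic_{n,i}$, where
$$c_{n,i}=u_{n-1}b_{n,i}\,(1+e_n+\dots+e_n^{m_n-1}).$$
For $n\ge2$ we have $q_{n-1}(c_{n,i})\le2^{-(n-1)}\cdot2$, so $c_i=\sum_nc_{n,i}$ converges in $\mathcal E$. Since $u_n\to0$, summing over $n$ gives $1=\sum_ia_ic_i$. ∎

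**Proof of the Theorem.** Let $\chi$ be a character on a commutative Arens–Michael algebra $A$. Adjoin an identity, extending $\chi$ and each defining seminorm $p$ by
$$\chi(a+\lambda1)=\chi(a)+\lambda,\qquad p(a+\lambda1)=p(a)+|\lambda|.$$
The new algebra is again a commutative Arens–Michael algebra, and bounded sets remain bounded. We may thus assume that $A$ is unital and that $p(1)=1$ for each defining seminorm.

Suppose that $\chi$ is unbounded on a bounded set. Choose $b_j$ in that set with $|\chi(b_j)|\ge j$, and put $a_j=jb_j/\chi(b_j)$. The sequence $(a_j)$ is bounded, and $\chi(a_j)=j$.

For each defining seminorm $p$ and each polynomial $P$,
$$p\bigl(P(a_1,a_2,\dots)\bigr)\le q_r(P)\qquad\text{whenever }r\ge\sup_jp(a_j).$$
Since $A$ is commutative and complete, the substitution $z_j\mapsto a_j$ extends to a continuous unital homomorphism $\theta\colon\mathcal E\to A$. So $\Phi=\chi\circ\theta$ is a character on $\mathcal E$ with $\Phi(z_j)=j$ for all $j$.

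Take $f,g$ from Proposition 4, and fix an integer $k>\max(|\Phi(f)|,|\Phi(g)|)$. By that proposition, the elements
$$z_1-1,\quad\dots,\quad z_k-k,\qquad f-\Phi(f),\qquad g-\Phi(g)$$
have no common zero in $\ell^\infty$. By Lemma 5, they generate the unit ideal. But they all lie in $\ker\Phi$, which is a contradiction. ∎

**Proof of the Corollary.** Suppose that for every $n$ there is $a_n$ with $|\chi(a_n)|>p_n(a_n)$. After scaling, $p_n(a_n)<1<|\chi(a_n)|$. Replacing $a_n$ by a high power, we get $p_n(a_n)\le1$ and $|\chi(a_n)|\ge n$. The sequence $(a_n)$ is bounded because the seminorms increase. This contradicts the Theorem. ∎
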